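# Strictly Implicit Dictionaries with an Optimal Unified Bound and Working-Set Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal and Kejlberg-Rasmussen gave a cache-oblivious implicit dictionary with the working-set property. We strengthen their theorem in the same model, with worst-case bounds. Membership, predecessor and successor queries for $x$ take time $O(\min_f(\log \ell_f+d(x,f)))$, where $\ell_f$ is the working-set number of $f$ and $d$ is the rank distance. Deleting $e$ takes $O(\log \ell_e)$ time instead of $O(\log n)$. Keys can be inserted without entering the working set, which answers a question of theirs. The query bound is one point on a trade-off between query time and restructuring time, and we determine this trade-off up to constant factors.

## 1. Introduction

### Model

A *strictly implicit* dictionary stores a set $P$ of $n$ distinct keys as a permutation in an array of $n$ cells. Only the array and $n$ are kept between operations. An operation may use $O(1)$ registers, each holding a key or $\Theta(\log n)$ bits. Keys can only be compared and moved.

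The cache is ideal, has unknown block size $B\ge2$, and holds at least a sufficiently large constant number of blocks. An operation has **cost $t$** if it takes $O(1+t)$ time and $O(1+t/\log B)$ cache misses in the worst case. Thus cost $\log \ell$ means $O(1+\log_B\ell)$ misses.

The operations are:

- **lookup$(x)$** reports whether $x\in P$ and returns the predecessor $p(x)$ and successor $s(x)$. It changes nothing.
- **search$(x)$** is a lookup that also *accesses* $x$ if it is present.
- **insert$(x)$** adds $x$ and accesses it.
- **cold-insert$(x)$** adds $x$ without accessing it.
- **delete$(e)$** removes $e$.

The *working-set number* $\ell_f$ counts the distinct keys accessed since the last access to $f$, including $f$. As in [BK], deletions do not change working-set numbers, so deleted keys still count. If $f$ has not been accessed since it was added, $\ell_f=\infty$. Put $w_f=1+\min(\ell_f,n)$. Let $d(x,f)$ be the number of keys of $P$ strictly between $x$ and $f$.

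### Previous results

Franceschini and Grossi [FG] gave an implicit dictionary with cost $\log n$ per operation. Brodal, Kejlberg-Rasmussen and Truelsen [BKT] added working-set searches. The best previous working-set result I know is that of Brodal and Kejlberg-Rasmussen [BK], shown in the table below.

Brodal, Nielsen and Truelsen [BNT] studied a single finger in the strictly implicit model. Searching at distance $d$ in time $q(d)$ forces $\Omega(q^{-1}(\log n))$ time for moving the finger. They match this for static sets. Their dynamic structure moves the finger in $O(q^{-1}(\log n)\log n)$ time and has $O(\log n)$ updates.

Iacono's *unified bound* $\min_f\log(\ell_f+d(x,f))$ combines both kinds of locality [I]. It is attained by structures that use extra space [BCDI, CQW].

### New results

Call a nondecreasing function $\rho$ on the positive integers *admissible* if $t\le\rho(t)\le2^t$ and $\rho(2t)\ge2\rho(t)$ for all large $t$, and $\rho(t)$ is computable in $O(t)$ time with $O(1)$ words. Put $q(d)=\min\{t:\rho(t)\ge d\}$.

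**Theorem 1.** For every admissible $\rho$ there is a deterministic, strictly implicit, cache-oblivious dictionary with these costs.

1. A lookup or unsuccessful search for $x$ has cost
$$\min\Big\{\log n,\ \min_{f\in P}\big(\log\ell_f+q(d(x,f))\big)\Big\}.$$
2. For $e\in P$, search$(e)$ and delete$(e)$ have cost $\rho(\lceil\log w_e\rceil)$.
3. Insert and cold-insert have cost $\rho(\lceil\log (n+2)\rceil)$.

The case $\rho(t)=t$ improves [BK] without losing on any operation.

| Operation | [BK] | Theorem 1 with $\rho(t)=t$ |
|---|---|---|
| membership | $\log\min(w_{p(x)},w_x,w_{s(x)})$ | $\min_f(\log w_f+d(x,f))$ |
| predecessor | $\log w_{p(x)}$ | $\min_f(\log w_f+d(x,f))$ |
| successor | $\log w_{s(x)}$ | $\min_f(\log w_f+d(x,f))$ |
| successful search, with restructuring | $\log w_e$ | $\log w_e$ |
| delete | $\log n$ | $\log w_e$ |
| insert | $\log n$ | $\log n$ |
| cold-insert | only with weaker query bounds | $\log n$ |

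Cold insertion gives the new key the maximal working-set number, as asked in the first open problem of [BK, full version, §5].

Theorem 1 of [BK] states the bound of the first row for all searches. Its analysis gives that bound for locating the key, and $\log w_e$ for the restructuring after a successful search. Section 6 shows that this distinction is unavoidable.

Compared with the dynamic structure of [BNT], moving the finger is faster by a factor $\log n$, and every recently accessed key acts as a finger. For superlinear $\rho$, their insertions and deletions remain cheaper than ours. With $\rho(t)=\lceil2^{\varepsilon t}\rceil$, our lookups satisfy Iacono's unified bound and searches cost $w_e^{\varepsilon}$.

Both terms of the lookup bound are optimal.

**Theorem 2.** Consider a deterministic strictly implicit dictionary in which successful searches take $O(\rho(\lceil\log w_e\rceil))$ time. Lookups within distance $d$ of the last accessed key need $\Omega(\min\{q(d),\log n\})$ worst-case time. Lookups among the $\ell\le n$ most recently accessed keys need $\Omega(\log\ell)$ worst-case time.

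### Tools and credit

We use two published algorithms as black boxes.

- **[FG].** A set of $M$ keys can be kept in $M$ array cells and $O(1)$ words, with insertions, deletions and read-only predecessor searches of cost $\log M$.
- **Selection [BFPRT].** Selecting from, and partitioning, $k$ contiguous keys takes $O(k)$ time and $O(1+k/B)$ misses (see [D]). It needs only swaps and a stack of $O(\log^2k)$ bits.

Doubly exponential levels come from [I, BCDI]. Bits encoded in pairs, and lists of equal-size chunks, are due to Munro [M]. Filling an index with foreign keys is in the spirit of [FG]. We also use global rebuilding [O] and the zeroing game [DS, LO]. The lower bound adapts the argument of [BNT].

The main new component is an implicit dictionary that moves $\Theta(\log n)$ consecutive keys at cost $\log n$. Section 2 states its interface, Sections 3 and 4 derive Theorem 1 from it, and Section 5 constructs it.

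## 2. Parameters and stores

Let $K_0$ be a sufficiently large constant power of two, and set
$$K_j=2^jK_0,\quad T_j=2^{K_j},\quad N_j=4T_j,\quad F_j=T_j^{3/4},\quad R_j=\rho(K_j/32).$$
Then $K_j/32\le R_j\le T_j^{1/32}$. For $j\ge1$ put $r_j=R_j-R_{j-1}$, so that $r_j\ge R_j/2$.

If $n<T_{-1}=\sqrt{T_0}$, we keep a sorted array. Otherwise $P$ is partitioned into *levels* $S_0,\dots,S_m$. We write $S_{\le j}$ and $S_{<j}$ for unions of levels, and $S_j=\emptyset$ for $j>m$. Each key has a *tag*: cold, plain, young or old. Whenever $n$ rises to $T_{-1}$, we *initialize* the structure with $m=0$ and all keys plain.

Each level is divided between two *stores*. A store of level $j$ supports the following operations, of which the last three are *updates*.

- **Query$(x)$** is a read-only lookup within the store.
- **Take$(x,k)$**, for $k\le K_j$, moves the $k$ smallest keys $\ge x$, or the $k$ largest keys $\le x$, to a buffer. If there are fewer, it moves them all.
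- **Put** adds at most $K_j$ keys from the buffer, provided no key of the store lies between two of them.
- **Age** turns all old keys plain and all young keys old.

The buffer is a temporary, unsorted array segment of $O(K_j)$ keys. Their tags and other $O(1)$-bit labels are held in registers.

A *transaction at level $j$* is one of the following: a query; the addition or removal of one key of level $j$; or $O(1)$ updates on levels $j-2,\dots,j+2$, together with $O(1)$ scans and selections in the buffer. The buffer is empty between transactions.

**Proposition 3.** Suppose the following always hold.

- **(H1)** $|S_{\le j}|\le N_j$ for all $j$, and $T_{m-1}/4\le n\le T_m$.
- **(H2)** While a store of level $j$ receives at most $N_j$ updates, $n$ changes by at most $N_j^2$.

Then all stores, and a header of $O(K_j)$ bits for each level $j$, can be kept strictly implicitly, so that a sequence of transactions at levels $j_1,j_2,\dots$ has cost $\sum_iK_{j_i}$. Creating or discarding an empty top level counts as a transaction at that level.

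## 3. The dictionary

The *distance* between two keys of $P$ is the difference of their ranks. Let $\Gamma_r(y)$ be the set of keys within distance $r$ of $y$. We maintain the invariant
$$y\in S_{<j}\ \Longrightarrow\ \Gamma_{r_j}(y)\subseteq S_{\le j}\qquad(j\ge1).\tag{L}$$

Call $e$ *$j$-covered* if $\Gamma_{R_j}(e)\subseteq S_{\le j}$. By (L), a $j$-covered key is $(j+1)$-covered. The *height* of $e$ is the least $j$ for which it is $j$-covered.

A *$j$-anchor* is a key of $S_{<j}$, or a young or old key of $S_j$. A *$j$-run* is a maximal interval of $P$ contained in $S_{\le j}$.

The two stores of level $j$ are $U_j$ (unswept) and $V_j$ (swept). Keys entering level $j$ go to $V_j$. Keys change level in two ways.

- A **pull** moves keys from level $j+1$ to level $j$. Non-cold keys become plain.
- An **eviction** moves keys from level $j-1$ to level $j$. Non-cold keys become young. If level $j$ then has at least $F_j$ young keys, we Age both its stores. The number of young keys is kept in the header.

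### Operations

**Lookup$(x)$.** For $j=0,1,\dots$, query level $j$. Maintain the predecessor and successor of $x$ in $S_{\le j}$, and $x$ itself if it has been found. Stop when $j=m$ or one of these keys has level less than $j$.

**Search$(e)$.** Look up $e$. If it is present, compute its height $h$. For $j=h-1,\dots,0$, pull $\Gamma_{R_j}(e)\cap S_{j+1}$, which makes $e$ $j$-covered. Make $e$ plain.

**Delete$(e)$.** Look up $e$ and compute its height $h$. For $j=h-1,\dots,0$, pull $\Gamma_{R_j}(e)\cap S_{j+1}$ if $\Gamma_{R_j}(e)$ contains a $j$-anchor, and otherwise leave the loop. Remove $e$.

**Cold-insert$(x)$.** Add $x$, tagged cold, at the highest level occupied by its one or two neighbours in $P$. Set $h=m$.

**Insert$(x)$** is two operations: a cold insertion and then a search.

We call $h$ the *height of the operation*. Each successful search, deletion and cold insertion ends with three maintenance tasks.

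**(a) Sweeping.** At each level $j\le\min(h,m-1)$, perform 43 *steps*. A step first exchanges the names $U_j$ and $V_j$ if $U_j$ is empty. If $U_j$ is then nonempty, let $y=\min U_j$ and do one of the following.

- If the $j$-run of $y$ has no $j$-anchor within distance $2R_j$ of $y$, evict the first $R_j$ keys of the run from $y$ onwards. They all have level $j$, since they are not anchors.
- Otherwise consider the first $6R_j$ keys of the run from $y$ onwards, and move those in $U_j$ to $V_j$. This is a *keeping* step.

In both cases we stop early if the run ends.

**(b) Opening and closing.** If $n=T_m$, open an empty level $m+1$.

If $m\ge1$, $h\ge m-1$ and $n\le T_{m-1}/2$, start *closing* level $m$, unless this is already under way. During closing, sweeping at level $m-1$ is suspended. Each operation of height at least $m-1$ then pulls the level-$m$ keys among the first $32R_{m-1}$ keys of $P$ from $\min S_m$ onwards. When $S_m$ is empty, decrease $m$.

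**(c) Ticking.** Perform an empty update on every store of level at most $h+1$.

## 4. Analysis

**Lemma 4.** Let $f$ be a $j$-anchor and $r\le R_j$. No pull, eviction, insertion, or deletion of another key destroys the inclusion $\Gamma_r(f)\subseteq S_{\le j}$. Moreover, (L) always holds, even partway through a pull or eviction.

*Proof.* Pulls only enlarge $S_{\le j}$.

If an eviction from level $j$ starting at $y$ met $\Gamma_r(f)$, then $f$ would lie in the run of $y$ within distance $2R_j$. The sweeping rule excludes this.

If an inserted key lands in $\Gamma_r(f)$, its neighbours were in the previous $\Gamma_r(f)$, so it gets level at most $j$.

Now consider the moment before $e$ is removed. For every $j$, either $e$ is $j$-covered or $\Gamma_{R_j}(e)$ has no $j$-anchor. For levels below the one at which the loop stopped, this holds because an $i$-anchor is also an $(i+1)$-anchor. If $e\notin\Gamma_r(f)$, that set is unchanged. Otherwise $e$ is $j$-covered, and any key entering $\Gamma_r(f)$ comes from $\Gamma_r(e)\subseteq S_{\le j}$.

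For (L), it remains to check the keys that enter $S_{<j}$. A key pulled by a search or deletion is within distance $R_{j-1}$ of a $j$-covered key, and $R_{j-1}+r_j=R_j$. An inserted key inherits the condition from its neighbours. During closing, $j=m$ and $S_{\le m}=P$. ∎

**Lemma 5.** (H1) and (H2) hold.

*Proof.* **Length of closing.** Write $T=T_{m-1}$ and $R=R_{m-1}$, and call an operation *high* if its height is at least $m-1$. When closing starts, at most $T/2$ keys are $\ge\min S_m$. Each high operation finishes the closing or reduces this number by at least $32R-1$. Other operations do not increase it. So closing takes at most $T/(60R)$ high operations, and $n<T$ throughout.

**Level sizes.** We prove $|S_{\le j}|\le N_j$ by induction on $j$. While level $j$ is not subject to sweeping, $n\le T_j$. So consider the period since level $j+1$ was last opened, and now write $T=T_j$ and $R=R_j$. By induction and the ageing rule, the number of $j$-anchors is always at most
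$$N_{j-1}+2(F_j+R)\le A:=3F_j.$$

A *piece* is an interval of at most $R$ keys within a $j$-run. For $X\subseteq S_{\le j}$, let $\operatorname{cov}(X)$ be the least number of pieces covering $X$. The pieces may be taken disjoint. We use three facts.

- A deletion or eviction leaves each piece a piece, or empty. Indeed, an interval evicted from level $j$ has $R$ keys or ends its run, so it cannot split a piece.
- An insertion raises $\operatorname{cov}(X)$ by at most 1, even if the new key joins $X$.
- Only operations of height at least $j$, called *$j$-operations*, add keys to $S_{\le j}$ or create $j$-anchors. The keys that one of them pulls into levels $j$ and $j-1$ lie in three pieces. The anchors it creates lie in two.

Divide time into *rounds* at the exchanges of $U_j$ and $V_j$. Let a round start with $\operatorname{cov}(S_{\le j})=\kappa$, contain $u$ steps, and overlap $t$ $j$-operations. Then $t\le u/43+2$.

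A step with $U_j\neq\emptyset$ lowers $\operatorname{cov}(U_j)$, because it clears the piece containing $\min U_j$. Only insertions raise $\operatorname{cov}(U_j)$. Hence $u\le\kappa+t+1$. It follows that
$$t\le\kappa/42+3,\qquad \operatorname{cov}(S_{\le j})\le\kappa+3t\le\tfrac{15}{14}\kappa+9\tag{1}$$
throughout the round.

Next we bound the number $k$ of keeping steps. Let $Y$ be the set of anchors $\ge\min U_j$, with $Y=\emptyset$ if $U_j=\emptyset$. Initially $\operatorname{cov}(Y)\le A$. Since $\min U_j$ only increases in a round, each $j$-operation raises $\operatorname{cov}(Y)$ by at most 2.

Suppose one operation performs $k'$ keeping steps in this round, caused by anchors $f_1,\dots,f_{k'}$. Each of these steps advances $\min U_j$ by at least $6R$ or beyond the end of its run. Each $f_i$ lies in the run of its step's starting key, within distance $2R$ of that key. So before these steps:

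- $f_2,\dots,f_{k'}$ belong to $Y$;
- no piece contains two of them;
- no piece contains one of them together with a key that is still in $Y$ after the steps.

The steps therefore lower $\operatorname{cov}(Y)$ by at least $k'-1$. Summing over operations gives $k\le A+3t$.

In every round but the first, the set $S_{\le j}\setminus U_j$ starts as $S_{<j}$ and ends as $S_{\le j}$. Its cover number grows by at most 6 per keeping step and 3 per $j$-operation. So the next round starts with
$$\kappa'\le A+6k+3t\le7A+21t\le7A+63+\kappa/2\le T/R+\kappa/2.$$
The first round starts with $S_{\le j}=P$ and $\kappa\le T/R+1$, so by (1) it ends with $\kappa'\le2T/R$. Thus every round has $\kappa\le2T/R$, and (1) gives $|S_{\le j}|\le4T$.

**Lower bound on $n$.** Let $m\ge1$, and again write $T=T_{m-1}$ and $R=R_{m-1}$. Only high operations decrease $|S_{m-1}|+|S_m|$, each by at most $3R$. After the last high operation that ended with level $m$ not closing, this sum was at least $T/2-N_{m-2}$. Hence $n\ge T/2-N_{m-2}-T/20\ge T/4$.

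**(H2).** By ticking, the period in question overlaps at most $N_j+2$ operations of height at least $j-1$. Each changes $n$ by at most 1 and adds at most $20R_j$ keys to $S_{<j}$. Other operations change $n$ only by deleting keys of $S_{<j}$. The total change is at most $N_{j-1}+(N_j+2)(20R_j+1)\le N_j^2$. ∎

**Lemma 6.** If $j\ge1$ and $\ell_f\le T_{j-1}$, then $f$ is $j$-covered.

*Proof.* Consider the moment after the pulls of the last access to $f$, or the last initialization if that is later. Then $f\in S_0$ and $f$ is $j$-covered. By Lemma 4 it stays $j$-covered while it is a $j$-anchor.

An anchor is never evicted from level $j$, and $f$ becomes young whenever it is evicted into level $j$. So $f$ can cease to be an anchor in only one way: it enters level $j$ at a time $t_0$, stays there, and becomes plain at the second subsequent Age, at time $t_1$. Suppose this happens.

Just before $t_1$, level $j$ has at least $F_j$ young keys. All arrived after the first Age, so all were in $S_{<j}$ at some time in $[t_0,t_1]$. Also, closing pulls no key into $S_{<j}$ during this period. That would require level $j$ to be closing, and then no further Age could occur before $f$ left the level.

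Let $Z$ be the set of keys present throughout $[t_0,t_1]$, and put $\pi(y)=|\{z\in Z:z<y\}|$. Two keys that are at distance $r$ at some time in this period have $\pi$-values differing by at most $r$. Call the following numbers *sources*:

- the $\pi$-values of the keys in $S_{<j}$ at time $t_0$;
- the $\pi$-values of the keys counted by $\ell_f$;
- the number $|Z|$.

There are at most $6T_{j-1}$ sources. Put $\delta_i=2(R_0+\dots+R_i)$ and $\delta_{-1}=0$.

We claim that, for $i<j$, every key that lies in $S_{\le i}$ during the period has its $\pi$-value within $\delta_i$ of a source. This holds at $t_0$. Proceeding by induction on time, a key enters $S_{\le i}$ in one of three ways.

- A search pulls it. Then it is within distance $R_i$ of an accessed key.
- A deletion pulls it. Then it is within distance $2R_i$ of an $i$-anchor. That anchor was in $S_{\le i}$ at $t_0$ or has been in $S_{\le i-1}$ since, so its $\pi$-value is within $\delta_{i-1}$ of a source.
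- It is inserted. Then it has the same $\pi$-value as its successor, which is in $S_{\le i}$. If it has no successor, its $\pi$-value is $|Z|$.

This proves the claim.

The map $\pi$ is injective on $Z$, and $\delta_{j-1}\le2R_j$. A young key outside $Z$ was inserted during the period and is not cold, so it is counted by $\ell_f$. The number of young keys is therefore at most
$$6T_{j-1}(4R_j+1)+T_{j-1}=O(T_j^{17/32})<F_j,$$
a contradiction. ∎

**Lemma 7.** Starting at a given key of $S_{\le j}$, we can process the next $k$ keys of $P$ in either direction, stopping early at the end of its $j$-run, at cost $k+K_j$. Processing may inspect levels and tags and carry out the moves of Section 3.

*Proof.* Let the current key $y$ have level $i$. Every key within distance $K_i/128$ of $y$ has level between $i-1$ and $i+1$. The upper bound is (L). For the lower bound, a key of $S_{<i-1}$ within distance $K_i/128\le r_{i-1}$ would force $y\in S_{\le i-1}$.

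Take $K_i/128$ keys, starting at $y$, from each store of levels $i-2,\dots,i+2$. The nearest $K_i/128$ of all these are consecutive in $P$. Select them, truncate at the desired endpoint if necessary, and process them. Then Put every taken key into its proper store. Each batch lies in one gap of its store, as Put requires.

Continue from the last processed key. Each such transaction costs $K_i=O(K_j)$, and all but the last advance by $\Omega(K_i)$ keys. ∎

**Proof of Theorem 1.** By Lemma 5, Proposition 3 applies.

Suppose a lookup stops at $j<m$. By (L) and $r_j\ge2$, the two keys on either side of the key that caused the stop are in $S_{\le j}$. So the answers in $S_{\le j}$ are the answers in $P$. A lookup that stops at $j$ has cost $K_j\le K_m\le2\log(4n)$.

Given $f$ with $\ell_f<\infty$, take the least $j\ge1$ with $T_{j-1}\ge\ell_f$ and $K_j/32\ge q(d(x,f))$. By Lemma 6, one of $p(x)$, $x$, $s(x)$ is in $S_{\le j}$. So the lookup stops by level $j+1$, and $K_{j+1}=O(1+\log\ell_f+q(d(x,f)))$. This proves part 1.

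We compute the height $h$ by testing $j=0,1,\dots$ with Lemma 7. By the same lemma, all pulls and maintenance cost $\sum_{j\le h}(R_j+K_j)=O(R_h)$.

If $h\le1$, this is constant. Otherwise (H1) gives $K_h/32\le\log n$, which proves part 3. For a search or deletion with $h\ge2$, the key $e$ is not $(h-1)$-covered. Lemma 6 then gives $\ell_e>T_{h-2}$, so $K_h<4\log\ell_e$. Hence $R_h\le\rho(\lceil\log w_e\rceil)$, which proves part 2. ∎

## 5. Proof of Proposition 3

Fix a level $j$. Write $K=K_j$ and $Q=CK$, where $C$ is a large integer constant. By (H1), $K=O(\log n)$, so $O(K)$ bits fit in registers.

Until §5.5 we assume two resources:

- an uninitialized *bit memory*, accessed one bit at a time;
- an array of *slots*, each a pair of cells holding two keys that belong elsewhere.

A *long pointer* has $O(K)$ bits and costs $K$ to read or write. A *short pointer* has $O(\log K)$ bits. We use the following observation.

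**(∗)** $O(\sqrt K)$ scans of total length $O(K)$, within $O(1)$ regions of size $K^{O(1)}$, have cost $K$.

Indeed, if $B$ exceeds the region sizes, there are $O(1)$ misses. Otherwise $\log B=O(\log K)$, so $\sqrt K+K/B=O(K/\log B)$.

### 5.1 Bounded lifetimes

A store consists of a left and a right *half*, with all keys of the left half smaller than those of the right. Halves support the store operations with batches of up to $Q$ keys.

After each update of the store, move the $Q$ smallest keys of the right half to the left half. When the right half is empty, a *generation* ends. The left half becomes the right half, and a new empty left half reuses the freed memory.

A generation starting with $s_0$ keys lasts at most $s_0/(Q-K)+1$ updates, during which the size changes by at most $s_0/(C-1)+K$. A half lives for two generations. So if the store has $s$ keys at any moment in the life of a half, that half receives $O(1+s/Q)$ updates in total. Its life spans at most $N_j$ updates of the store.

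Consequently, each update may allocate $O(1)$ *descriptors* of $O(K)$ bits without ever freeing them. They occupy $O(K+s/C)$ bits.

### 5.2 Storing strings without gaps

A *string* is a sequence of cell contents. A *zone* is a contiguous part of the array.

**Pools.** A *pool* is a zone holding records of a common length $g$. The records are consecutive in the cyclic order of the zone, so at most one wraps around its ends. Their descriptors form a circular doubly linked list, with a pointer to the record that starts leftmost. Each descriptor holds its record's starting address modulo a fixed power of two exceeding the pool's maximum length. Together with the zone's endpoints, this determines the record's cells.

A string of length $a$ adjacent to the pool can *pass through* it: exchange the string with the $a$ cells at the opposite end, or rotate the two if the pool is shorter. This shifts the pool, preserves its cyclic order, and changes $O(1+a/g)$ addresses.

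To add a record arriving at the right end, rotate it in front of the wrapped fragment there, if any. To remove a record, exchange it with the last unwrapped record and reverse this procedure. A sole record is simply unwrapped. Both operations use $O(1)$ scans of length $O(g)$ and change $O(1)$ descriptors.

**Lemma 8.** A half can keep strings of lengths at most $L=2Q$ in three zones, with no unused cells. Each of the following has cost $K$: creating, destroying or reading a string; locating one of its cells; and passing $O(K)$ cells through the zones. Each operation allocates $O(1)$ descriptors, and $K^{O(1)}$ further bits are used in total.

*Proof.* For each length $t$, concatenate the strings of length $t$. Cut this sequence into full *pages* of length $L$ and a final *head* of length less than $L$. The strings and the pages of each length class are doubly linked. A string's descriptor names its at most two pages, counting the head as a page, and its offset. A table holds the end of each class, and a bitmap of $L$ bits marks the nonempty classes.

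A new string is appended to its class. A string is destroyed by exchanging it with the last string of its class and cutting it off. Either operation fetches $O(1)$ pages and one head, edits them in the buffer, and stores them again. Full pages are kept in a pool with long pointers. This is the first zone.

There are at most $L$ heads. Put $g=\lceil\sqrt K\rceil$, and cut each head into a linked list of records of length $g$ and a remainder shorter than $g$. The records go in a second pool. Store the remainders by the same length-class method, with page length $g$. Their full pages also go in the second pool. Their heads have total length less than $g^2=O(K)$, and are concatenated in the third zone, with a table of their lengths.

The second and third zones have $O(K^2)$ cells, so they need only short pointers. Their descriptors are recycled through a free list. Fetching or storing a head, or shifting the second pool by $O(K)$ cells, handles $O(\sqrt K)$ records and costs $K$ by (∗). The records of one head travel to or from the buffer together. The third zone is edited and shifted by $O(1)$ rotations. The first pool changes only $O(1)$ long pointers. ∎

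These zones form the *tail* of the array, ordered by level $m,m-1,\dots,0$ from left to right. Their lengths are in the headers. Thus $n$ and the headers of levels $0,\dots,j$, which have $O(K_j)$ bits in total, locate the zones of level $j$.

A transaction places its buffer just to the right of the lowest level it uses. Strings travelling to or from the buffer therefore pass through $O(1)$ zones. Only a single inserted or deleted key travels between the buffer and the end of the array. It passes level $i$ in $O(K_i)$ time, and these times sum to $O(K_j)$.

### 5.3 Chunks and loans

A half with fewer than $Q$ keys keeps them in four strings, one per tag, and handles every operation by scanning them.

A larger half is a doubly linked list of *chunks*. Each chunk is an unsorted set of at least $Q$ and fewer than $2Q$ consecutive keys of the half. From its most frequent tag, a chunk sets aside three pairs of keys, its *proxies*. Each proxy is a string of length two. The other keys form one string per tag, apart from those set aside in §5.5.

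Age only increments a counter of the half. A chunk records this counter when it is created, and the difference determines its current tags.

A proxy is *lent* to a slot by exchanging the contents of its string and the slot. Long pointers in both directions record the loan, and a second exchange undoes it. Each costs $K$. While the loan lasts, a key of the chunk can be read from the slot in constant time.

Section 5.4 gives an index supporting the following at cost $K$:

- inserting a chunk at a given place in the list, or deleting a chunk;
- finding $O(1)$ consecutive chunks that contain $x$ and its predecessor and successor in the half, as far as these exist.

Query scans those chunks. Take and Put delete the $O(1)$ affected chunks, and one more neighbour if there is one, and move their keys to the buffer. They then remove or add the batch, cut the result into chunks by selection, and insert these. Fewer than $Q$ keys can remain only if the half has no other chunk.

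### 5.4 The index

Put $D=K^3$. A *chunk update* is the insertion or deletion of one chunk.

**Buckets.** Partition the chunk list into a linked list of *buckets* of at most $D$ consecutive chunks. A bucket with fewer than $D$ chunks is *partial*. The following rules ensure that no two partial buckets are adjacent.

- If a bucket overflows, pass an extreme chunk to a partial neighbour. If there is none, make that chunk a new bucket.
- If a full bucket loses a chunk, take one from a partial neighbour, if there is one.
- Discard empty buckets.

A chunk update thus moves $O(1)$ chunks between buckets. Any $M$ consecutive chunks meet $O(1+M/D)$ buckets.

Each bucket has a *frame* of $D+1$ consecutive slots and $D+1$ tree nodes. Each of its chunks lends its first proxy to one of the slots and is linked to the corresponding node by long pointers. The nodes form an AVL tree in key order, with short child and parent pointers. They also store subtree sizes and subtree counts of the markers defined below. Frames and nodes are recycled through free lists, so a new frame needs only its header initialized.

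A tree search or update uses $O(\log^2K)$ probes within the frame and $O(1)$ long pointers. By (∗) it costs $K$. At the same cost we can advance $O(D)$ positions in the chunk list, or find the nearest marker within that range.

**Top indices.** We keep two independent top indices, which use the second and third proxies respectively. We describe one of them.

It partitions the chunk list into a linked list of *groups* of consecutive chunks, whose sizes are stored. Every group has at most $5D$ chunks, and at least $D$ unless it is the only group. A new chunk joins the group of its predecessor, or the first group. Every group but the first has a *marker* attached to its first chunk. If that chunk is deleted, the marker passes to the next chunk, which also takes over the marker's slot, if it has one.

The names of the markers are kept in the dictionary of [FG], simulated in the bit memory. Two markers are compared by reading a key from each of their chunks. One simulated step therefore costs $K$, and the simulation can be paused at any point.

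The index is *ready* if no simulation is pending and, for each $i$, the chunk of the marker in simulated cell $i$ has lent its proxy to the $i$-th slot of the index. We can then run the search of [FG] directly on these slots, at total cost $K$. It yields a marker, or the start of the list, within $O(D)$ chunks of $x$. Searching $O(1)$ buckets then gives the last chunk whose first proxy, represented by its smaller key, is less than $x$. That chunk and the next two contain the answers. If there is no such chunk, the first two chunks do.

**Maintaining the groups.** Divide the chunk updates into *phases* of $\tau=\Theta(K)$ updates. The two indices are serviced in alternate phases. The one not being serviced is ready and answers the searches.

Each group has a counter of the chunk updates it has received. The group of an updated chunk is found through the buckets. Groups with equal counters are linked together, and the nonempty counter values form a sorted linked list. So incrementing a counter, removing one, adding a zero counter and finding a maximum each take $O(1)$ pointer operations.

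A service begins by uniting a group of maximum counter with an adjacent group, if one exists. It cuts the union into $O(1)$ groups of sizes in $[2D,4D]$. A sole group with fewer than $2D$ chunks is left whole. The resulting groups get counter zero.

This removes and creates $O(1)$ markers. The buckets are updated at once, and the loans of removed markers are undone. The following work is spread over the phase, $O(1)$ steps after each chunk update.

1. Simulate the deletion of the removed marker, if any. It compares as lying immediately after the start of the united group, which preserves its place in the order.
2. Simulate the insertions of the new markers. Log the cells written in both simulations.
3. Undo the loans of the markers whose cells changed, and then make the new loans.

This is $O(K)$ steps of cost $K$. The index is therefore ready when the phase ends.

It remains to bound the group sizes. Let $a_k^{(i)}$ be the average of the $k$ largest counters just before the $i$-th service of this index, padding with zeros. A service removes the largest counter, and at most $2\tau$ increments occur before the next one. Hence
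$$a_k^{(1)}\le2\tau/k,\qquad a_k^{(i+1)}\le a_{k+1}^{(i)}+2\tau/k.$$
Since $i=2^{O(K)}$ by §5.1, we get $a_1^{(i)}\le2\tau(1+\frac12+\dots+\frac1i)=O(K^2)\le D$. So a group's size stays within $D$ of its size at creation, as required.

**Resources.** Altogether, a store with $s$ keys uses
$$O(s/Q)+K^{O(1)}\ \text{slots}\qquad\text{and}\qquad O(s/C)+K^{O(1)}\ \text{bits}.\tag{2}$$
The constants in $O(s/Q)$ and $O(s/C)$ do not depend on $C$. The slots and bits form prefixes of $O(1)$ arrays. Starting an empty half initializes $O(K)$ bits.

### 5.5 Supplying the bits and slots

Interleave the $O(1)$ bit arrays of each level, and likewise its slot arrays. This changes sizes and miss counts by constant factors. Reserve addresses for levels $0,1,\dots$ in this order, allotting level $j$ the amounts (2) for $s=N_j$. The top level uses only the prefix given by (2) for $s=n$. By (H1) we have $N_{m-1}\le16n$, so only the first $O(n/(CK_m))$ slots and the first $O(n/C)$ bits are in use.

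**Sponsors.** A chunk of level $j$ is a *sponsor* if $n\le N_j^3$ when it is created. By §5.1 and (H2), the following hold throughout a chunk's life.

- If it is a sponsor, then $n\le2N_j^3$. Hence $\log n=O(K_j)$, and $j\ge m-2$ by (H1).
- If it is not, then $n\ge N_j^3/2$.

Non-sponsor chunks therefore hold $O(n^{1/3})$ keys in total. Small halves and the buffer hold $O(CK_m)$ keys. So at least $n/2$ keys are in sponsors, even during a transaction.

Let $c$ be a constant. A sponsor sets aside two more records from its most frequent tag: a *slot record* of $2c$ keys and a *plot* of $Q/8$ keys. This is possible because $Q/8+2c+6\le Q/4$.

These records form the *front* of the array, which precedes the tail. First comes one pool containing all slot records. It starts at the first cell and never shifts, and its list ends and length are in the top level's header. It is followed by one pool of plots for each half. Only $O(1)$ of these pools are nonempty.

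A sponsor's records reach the front by passing through $O(1)$ zones, all with pointers of $O(K_j)$ bits. Creating, destroying or reading a sponsor therefore still costs $K_j$. Operations on other chunks never shift the front.

**Slots.** Slot $i$ is the $i$-th aligned pair of cells of the array. The pool of slot records contains at least $cn/(4CK_m)$ pairs. For large $c$ this is more than twice the demand, so its last record is never involved in a loan.

When a sponsor reads or moves its keys in a slot that is on loan, it follows the loan to the proxy string that currently holds them. To test for a loan, it determines the slot's array from the slot's address and checks that the slot lies in the allocated prefix of that array. It then checks that the slot's pointer names an allocated proxy descriptor that points back. This is the usual lazy initialization [AHU, Exercise 2.12]. Only $O(c)$ slots are involved, so the cost is $\log n=O(K_j)$.

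**Bits.** Every aligned pair in the front holds two keys with the same chunk and tag. This remains true for slots on loan. The order within such a pair is irrelevant to everything above, so we let the order of the $i$-th pair encode bit $i$.

All records in the front have even length. We perform all exchanges and rotations there in whole pairs, and whenever we replace a pair we restore the bit at its address. Moving keys therefore never disturbs the bit memory.

The plots contain at least $n/32$ keys, so at least $n/64$ bits are available. For large $C$ this exceeds the demand.

We choose $c$ and $C$ first, and then $K_0$ large enough to absorb all lower-order terms. At initialization $n$ is a constant, so the representation can be computed in registers and then written to the array.

### 5.6 Adding up the costs

We have shown that a transaction at level $j$ takes $O(K_j)$ time. Its work on its own levels causes $O(1+K_j/\log B)$ misses.

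It also reads the headers of lower levels and may pass one key through them. The bits, slots and tail zones of all levels with $K_i\le\log B$ lie in the first and last $O(B)$ cells of the array. Every other lower level contributes $O(K_i/\log B)$ misses, and these form a geometric sum. So the transaction has cost $K_j$.

Finally, the additive constants do not accumulate over a sequence of transactions. If $n\le128B$, the whole array fits in the cache. Otherwise call a transaction at level $j$ *small* if $K_{j+2}\le\frac14\log B$. Its levels have no sponsors, since $2N_{j+2}^3\le128B<n$. It therefore touches only the first and last $O(B)$ cells, and a maximal stretch of small transactions causes $O(1)$ misses. Every other transaction has $K_j/\log B=\Omega(1)$, which absorbs its own constant and that of the stretch following it. This proves Proposition 3. ∎

## 6. Proof of Theorem 2

Fix $n$ and let $P=\{2,4,\dots,2n\}$. No state survives between operations, so the addresses an operation accesses depend only on the outcomes of its comparisons. Hence the first $t$ steps of all lookups access only a fixed set $X_t$ of at most $3^t$ cells.

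A key $e\in P$ whose lookup takes at most $t$ steps must lie in $X_t$. Otherwise the lookup would behave identically for the absent key $e+1$. This gives the $\Omega(\log\ell)$ bound.

Now suppose that, immediately after every search for a key $e$, the $d$ consecutive keys starting at $e$ can each be looked up in $t$ steps. Put $\ell=4\cdot3^t$. If $\ell>n$, then $t=\Omega(\log n)$, so assume $\ell\le n$. Taking $e=\min P$ shows that $d\le|X_t|\le\ell/4$.

Search once for each of the $\ell$ smallest keys. All of them now have working-set number at most $\ell$. Among them choose disjoint blocks of $d$ consecutive keys that cover at least $3\ell/4$ keys. Since $|X_t|\le\ell/4$, some block has at least $d/2$ keys outside $X_t$.

Search for the first key of that block. Afterwards the whole block lies in $X_t$, so this search wrote at least $d/2$ cells. Its time is $O(\rho(\lceil\log(\ell+1)\rceil))$, so $d\le a\,\rho(at)$ for some constant $a$. Since $\rho(2t)\ge2\rho(t)$ for large $t$, it follows that $d\le\rho(a't)$ for a constant $a'$. Thus $t=\Omega(q(d))$. ∎

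**Remark.** A successful search, including its restructuring, cannot take $O(1+\log\ell_{p(e)})$ time. If it did, then searching for all keys in increasing order would take constant time per search after the first. All these searches would access one fixed set of $O(1)$ cells, so the set of keys in those cells could never change. Yet it would have to contain every key searched for. This is essentially the last lower bound of [BNT], and it explains the reading of [BK] given in Section 1.
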